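# Three cyclic groups and a lamplighter: short proofs for membership problems in finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohrey, Rosowski and Zetzsche proved that subset sum, knapsack and rational subset membership are NP-complete for permutation groups, and that knapsack is NP-complete already for a product of three cyclic groups. We give a short, self-contained proof. The hardness argument rests on one identity in a finite lamplighter group, and shows that three cyclic factors are hard even inside a metabelian group. We also give short proofs of their two companion theorems on context-free membership.

## 1. Introduction

Permutations are multiplied from left to right, and the degree $m$ of $S_m$ is given in unary. The *value* of a word over a group is the product of its letters. We consider the following problems.

- **Knapsack.** Given $a,a_1,\dots,a_n\in S_m$, is $a=a_1^{x_1}\cdots a_n^{x_n}$ for some $x_1,\dots,x_n\in\mathbb N$? In **$k$-knapsack**, $n=k$ is fixed.
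- **Subset sum.** The same question with $x_i\in\{0,1\}$. In **abelian subset sum**, the given permutations commute pairwise.
- **Rational subset membership.** Given a nondeterministic finite automaton with transition labels in $S_m$, does it accept a word of value $1$?

The main theorem is the following. Theorem numbers and comparisons refer to the arXiv version of [LRZ].

**Theorem 1** ([LRZ, Theorem 1.6]). *Rational subset membership, subset sum, abelian subset sum, knapsack, and $k$-knapsack for every fixed $k\ge3$ are NP-complete. The upper bounds also hold for black-box groups.*

In the black-box model of [LRZ], elements of a finite group $G$ are named by $b$-bit strings, not necessarily uniquely. Oracles recognize names, multiply, invert, and check witnesses that an element is the identity. The name length and the witness length are given in unary. Our algorithms only guess elements, multiply, invert and certify equalities, so they apply to this model and to $S_m$ alike. In both cases $\log|G|$ is polynomial in the input length.

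### Previous work

Luks [Lu] proved that membership in a product of three abelian permutation groups is NP-complete. Khashaev [Kh] proved NP-completeness of rational subset membership for symmetric groups. Hardness for three *cyclic* groups is due to Lohrey, Rosowski and Zetzsche, who also showed that 2-knapsack is in P.

Theirs is the only proof of the three-factor result that I know. It uses three families of primes, a gadget with five direct factors for each variable, and a gadget with four for each clause. The resulting nine families of equations are analysed with two lemmas on overlapping cycles [LRZ, Lemmas 5.5 and 5.6, Theorem 5.7]. Their upper bound is deduced from a theorem on context-free grammars, which is proved by a fixed-point iteration of two operators with nested oracle algorithms.

### What is new

1. **A simpler hardness proof for 3-knapsack (Section 2).** The two cycle lemmas are replaced by the identity (1) below, which is solved by inspection and needs no assumption on primality, parity or relative size. The variable gadgets and their auxiliary primes disappear, because consistency follows from a majority argument. Two families of conditions remain. From [LRZ] I keep the source problem, the encoding by residues, the clause congruence, and the rotation of one gadget through three positions.

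2. **A stronger conclusion.** 3-knapsack is NP-hard even when the input permutations generate a metabelian group.

3. **A simpler proof of the context-free upper bounds (Section 4).** One greedy lemma about cosets replaces the two operators and their oracle algorithms.

The subset sum reduction is the one in [LRZ]. Section 3 proves the upper bound of Theorem 1 directly, without grammars. Its ingredients are classical, and I claim no novelty for them.

Sections 2 and 3 form the whole proof of Theorem 1. Beyond elementary group theory, they use only the Chinese remainder theorem, the bound $O(r\log r)$ on the $r$-th prime, and the NP-completeness of the following problem [GJ, Problem LO4].

> **Positive 1-in-3-SAT.** Given $d$ *clauses* $c=(c_1,c_2,c_3)$, each consisting of three distinct *variables* from $\{1,\dots,n\}$, are there bits $b_1,\dots,b_n$ with $b_{c_1}+b_{c_2}+b_{c_3}=1$ for every clause $c$?

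We assume that every variable occurs in a clause. Note that, for any $q\ge3$, a sum of three bits equals $1$ if and only if it is congruent to $1$ modulo $q$.

## 2. Hardness

Say that a condition on $(x_1,x_2,x_3)\in\mathbb N^3$ is *expressible on $m$ points* if it is equivalent to an equation
$$a_1^{x_1}a_2^{x_2}a_3^{x_3}=a\qquad\text{with } a,a_1,a_2,a_3\in S_m .$$
A conjunction of expressible conditions is expressible: let the permutations act on the disjoint union of the point sets. The congruence $x_1+x_2+x_3\equiv1\pmod q$ is expressible on $q$ points: take all four permutations to be the same $q$-cycle.

We need one more condition, which copies a bit from one modulus to another.

**Lemma 2.** *Let $p,q\ge2$ and $t\in\{1,2,3\}$. The following condition is expressible on $pq$ points: for some $b\in\{0,1\}$, the exponent $x_t$ is congruent to $b$ modulo $q$, and the other two exponents are congruent to $b$ modulo $p$.*

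*Proof.* Call $\{i\}\times\mathbb Z_q$ the $i$-th column of $\mathbb Z_p\times\mathbb Z_q$. Let $s$ be the shift $(i,j)\mapsto(i+1,j)$. For $i\in\mathbb Z_p$, let $e_i$ rotate column $i$ by $(i,j)\mapsto(i,j+1)$ and fix all other points. The $e_i$ commute, and $s^{-x}e_0s^x=e_x$. These permutations generate the lamplighter group $\mathbb Z_q\wr\mathbb Z_p$.

Consider the equation
$$(e_0s^{-1}e_0^{-1})^x\; s^y\;(e_0^{-1}e_1)^z=1 .$$
The left side shifts the columns by $y-x$, so a solution must have $y\equiv x\pmod p$. In that case the first two powers multiply to $e_0s^{-x}e_0^{-1}s^x=e_0e_x^{-1}$, and the equation becomes
$$e_x=e_0^{\,1-z}\,e_1^{\,z}. \tag{1}$$
The right side moves no point outside columns $0$ and $1$. Hence (1) forces $x\equiv b\pmod p$ for some $b\in\{0,1\}$, and column $1$ then gives $z\equiv b\pmod q$. Conversely, these values satisfy (1).

This proves the case $t=3$. The other cases follow because an equation $uvw=1$ is equivalent to its rotations $wuv=1$ and $vwu=1$. ∎

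**Proposition 3.** *3-knapsack is NP-hard, even when the input permutations generate a metabelian group.*

*Proof.* Take an instance of positive 1-in-3-SAT. Distribute the first $n+d$ odd primes so that each variable $v$ has its own prime $p_v$ and each clause $c$ has its own prime $q_c$. For every clause $c$ impose:

- **(A)** for each $t\in\{1,2,3\}$, the condition of Lemma 2 with $p=p_{c_t}$ and $q=q_c$;
- **(B)** $x_1+x_2+x_3\equiv1\pmod{q_c}$.

The conjunction of these $4d$ conditions is a single 3-knapsack instance on polynomially many points. The primes have logarithmically many bits, so the instance can be written down in logarithmic space. Its permutations lie in a direct product of cyclic groups and groups $\mathbb Z_q\wr\mathbb Z_p$, which is metabelian.

Suppose the bits $b_v$ satisfy all clauses. By the Chinese remainder theorem, choose $x_1,x_2,x_3\in\mathbb N$ with
$$x_t\equiv b_v \pmod{p_v}\ \text{ for all } v,\qquad x_t\equiv b_{c_t}\pmod{q_c}\ \text{ for all } c .$$
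Then (A) and (B) hold.

Conversely, suppose (A) and (B) hold, and consider an occurrence $c_t=v$ of a variable. The bit that (A) provides for it is congruent modulo $p_v$ to at least two of $x_1,x_2,x_3$. It is therefore the majority value of these three residues, so it depends only on $v$. Call it $b_v$. By (A) we have $x_t\equiv b_{c_t}\pmod{q_c}$, so (B) gives $b_{c_1}+b_{c_2}+b_{c_3}\equiv1\pmod{q_c}$. As $q_c\ge3$, every clause is satisfied. ∎

**The other problems.** Knapsack contains 3-knapsack. Appending identity permutations gives hardness of $k$-knapsack for every $k\ge3$.

For abelian subset sum, and hence subset sum, work in $\mathbb Z_3^d\le S_{3d}$. Let $a_v$ be the indicator vector of the clauses containing $v$. Then $\sum_v b_va_v=(1,\dots,1)$ holds exactly when the bits $b_v$ satisfy all clauses.

Finally, knapsack and subset sum reduce to rational subset membership, through automata for
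$$a_1^*\cdots a_n^*\,a^{-1}\qquad\text{and}\qquad\{1,a_1\}\cdots\{1,a_n\}\,a^{-1}.$$
So all problems in Theorem 1 are NP-hard, and it remains to put rational subset membership in NP.

## 3. Membership in NP

We first need certificates for subgroup membership. For $S_m$ one could use Sims's polynomial-time algorithm [Si, FHL]. The following argument of Babai and Szemerédi [BS] also covers black-box groups.

**Lemma 4.** *Every element $h$ of a finite group $H=\langle X\rangle$ can be computed from $X\cup\{1\}$ by $O(\log^2|H|)$ multiplications and inversions, where intermediate results may be reused.*

*Proof.* We choose $z_1,z_2,\ldots\in H$ so that $K_t=\{1,z_1\}\cdots\{1,z_t\}$ has $2^t$ elements, starting from $K_0=\{1\}$. Put $D=K_t^{-1}K_t$. If $D\ne H$, then $DX\not\subseteq D$, because $1\in D$ and $X$ generates $H$ as a monoid. Choose $z_{t+1}\in DX\setminus D$. Then $K_tz_{t+1}$ is disjoint from $K_t$, so the size doubles.

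After at most $\log_2|H|$ steps we have $D=H$. Each $z_i$, and finally $h$, costs $O(\log|H|)$ operations given the earlier $z_j$. ∎

**Proposition 5.** *Rational subset membership is in NP, also for black-box groups.*

*Proof.* Let the automaton have $N$ states. The values of the closed walks at a state $q$ form a submonoid $H_q$ of a finite group, hence a subgroup.

*The group $H_q$ is generated by the values of closed walks at $q$ of length less than $2N$.* Indeed, take a closed walk $q=q_0,q_1,\dots,q_\ell=q$ with labels $g_1,\dots,g_\ell$. Let $u_i$ and $v_i$ be the values of shortest walks from $q$ to $q_i$ and from $q_i$ to $q$. Since $u_0=u_\ell=1$,
$$g_1\cdots g_\ell=\prod_{i=1}^{\ell}(u_{i-1}g_iv_i)\,(u_iv_i)^{-1},$$
and each bracket is the value of such a short closed walk.

Now take any accepting walk. Cut it at the last visit to its first state, follow the next transition if there is one, and repeat with the rest. This writes its value as
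$$h_0g_1h_1\cdots g_rh_r,\qquad h_i\in H_{q_i}, \tag{2}$$
where $q_0\xrightarrow{g_1}q_1\to\cdots\xrightarrow{g_r}q_r$ is an accepting walk through distinct states. Conversely, every product (2) is the value of an accepting walk.

The algorithm guesses this walk, which has $r<N$. It obtains each $h_i$ by guessing a computation as in Lemma 4, together with a short closed walk at $q_i$ for each generator used. It then certifies that (2) equals $1$. All guesses have polynomial size. ∎

This completes the proof of Theorem 1.

## 4. The context-free theorems

A grammar over a finite group $G$ has productions $A\to BC$ and $A\to g$ with $g\in G$. Let $N$ be the number of nonterminals, $S$ the start symbol, and $L(A)\subseteq G$ the set of values of words derived from $A$. *Context-free membership* asks whether $1\in L(S)$.

We regard derivation trees as binary trees by ignoring their terminal leaves. A derivation tree is *acyclic* if no nonterminal repeats on a path from the root. The *Strahler number* of a leaf is $0$. That of a node whose children have numbers $i,j$ is $\max(i,j)$ if $i\ne j$, and $i+1$ if $i=j$. The class $\mathrm{CFG}(k)$ consists of the grammars in which every acyclic derivation tree with root $S$ has Strahler number at most $k$ at its root.

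**Theorem 6** ([LRZ, Theorems 1.9, 1.10, 4.1, 4.2]). *Context-free membership for symmetric groups is PSPACE-complete. For every fixed $k\ge1$, its restriction to $\mathrm{CFG}(k)$ is NP-complete as a promise problem. Both upper bounds hold for black-box groups.*

### 4.1 A greedy lemma

Call a subset of $G$ a *coset* if it is empty or equals $Hx$ for some $H\le G$ and $x\in G$. Cosets are closed under intersection and under left and right translation. Write $[X]$ for the smallest coset containing $X$.

A *derivation list* is a sequence of pairs $(A,g)$ in which each pair is justified in one of two ways:

- $A\to g$ is a production; or
- $g=g'g''$ for a production $A\to BC$ and earlier pairs $(B,g')$, $(C,g'')$.

Let $X_A$ be the set of elements listed with $A$. Clearly $X_A\subseteq L(A)$.

The next lemma is a group analogue of the computation of affine hulls in program analysis, due to Karr [Ka] and to Müller-Olm and Seidl [MS].

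**Lemma 7.** *Every grammar has a derivation list of length at most $N(1+\log_2|G|)$ such that $L(A)\subseteq[X_A]$ for all $A$.*

*Proof.* Start with the empty list. As long as possible, append a justified pair $(A,g)$ with $g\notin[X_A]$. Each step makes $[X_A]$ nonempty or, by Lagrange's theorem, at least doubles it. This gives the length bound.

At the end, $g\in[X_A]$ for every production $A\to g$, and $X_BX_C\subseteq[X_A]$ for every production $A\to BC$. For $h\in X_C$, the coset $[X_A]h^{-1}$ contains $X_B$, hence $[X_B]$. So for $g\in[X_B]$, the coset $g^{-1}[X_A]$ contains $X_C$, hence $[X_C]$. Thus $[X_B][X_C]\subseteq[X_A]$. Induction on derivations gives $L(A)\subseteq[X_A]$. ∎

In particular, if $L(A)$ is a subgroup, then $X_A$ generates it, because $[X_A]\subseteq\langle X_A\rangle$.

We apply this to the *pumping groups*, which are also used in [LRZ]. Identifying terminal words with their values, put
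$$P_A=\{(u,v^{-1}) : A\Rightarrow^* uAv\}\subseteq G\times G .$$
Composing derivations shows that $P_A$ is a submonoid, hence a subgroup.

**Corollary 8.** *For arbitrary grammars, membership in $P_A$ is in NP.*

*Proof.* Fix $A$. Build a grammar over $G\times G$ with three copies $B^l,B^r,B^\circ$ of each nonterminal $B$, and the following productions:

- $A^\circ\to(1,1)$;
- for each $B\to g$: $\ B^l\to(g,1)$ and $B^r\to(1,g^{-1})$;
- for each $B\to CD$: $\ B^l\to C^lD^l$, $\ B^r\to D^rC^r$ and $B^\circ\to C^lD^\circ\mid D^rC^\circ$.

By induction, $L(B^l)=L(B)\times\{1\}$, $\ L(B^r)=\{1\}\times L(B)^{-1}$, and
$$L(B^\circ)=\{(u,v^{-1}):B\Rightarrow^*uAv\}.$$
The two binary productions for $B^\circ$ correspond to the remaining $A$ descending from $D$ or from $C$.

So $L(A^\circ)=P_A$. By Lemma 7, a derivation list of polynomial length supplies generators of $P_A$. A certificate for an element consists of a derivation list and a computation of the element from $X_{A^\circ}$ as in Lemma 4. Any such computation stays inside the group $P_A$, so the certificate is sound. ∎

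### 4.2 Upper bounds

We use the decomposition of derivation trees from [LRZ]. An *annotation* of a derivation tree gives each node, with label $B$ say, an element $g\in G$ and a pair $(u,v^{-1})\in P_B$ such that $g=uhv$. Here $h$ is the terminal below the node, or the product of the elements at its left and right children.

**Lemma 9.** *$g\in L(A)$ if and only if some annotated acyclic derivation tree with root $A$ carries $g$ at its root.*

*Proof.* Working up from the leaves, the element at a node labelled $B$ lies in $L(B)$. This gives one direction.

For the other, take a derivation tree for $g$. By induction on its size, we build an annotated acyclic tree that uses only nonterminals of the given tree. Choose a deepest node labelled $A$. The part of the tree around this node is a derivation $A\Rightarrow^*uAv$. Make the node the new root, annotated with $g$ and $(u,v^{-1})$. If it has two children, apply induction to their subtrees. These contain no $A$, so the result is acyclic. ∎

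**PSPACE.** An acyclic tree has height less than $N$. Guess and check an annotated acyclic tree with root $S$ and root element $1$ in depth-first order, verifying each pair by Corollary 8. Only the current path and the children of its nodes need to be stored. This takes nondeterministic polynomial space, which equals PSPACE by Savitch's theorem [Sa]. Savitch's simulation also works with a black box, since all queries have polynomial length.

**NP for $\mathrm{CFG}(k)$.** At each binary node call the child with the smaller Strahler number *light*, breaking ties arbitrarily. A light child has a strictly smaller number than its parent. So a path from the root to a leaf takes at most $k$ light steps, and it is determined by the depths at which it takes them. An acyclic tree with root $S$ therefore has at most $\sum_{i\le k}\binom{N-1}{i}\le N^k$ leaves, and the same algorithm runs in nondeterministic polynomial time.

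### 4.3 Lower bounds

Subset sum is expressed by the grammar $A_i\to T_iA_{i+1}$, $\ T_i\to1\mid a_i$ $(1\le i\le n)$, $\ A_{n+1}\to a^{-1}$, with start symbol $A_1$. This grammar lies in $\mathrm{CFG}(1)$, which gives NP-hardness for every $k\ge1$.

For PSPACE-hardness, [LRZ] invoke Jerrum's theorem on shortest generator sequences [Je]. Lohrey and Thumm [LT] have since strengthened that theorem to groups that are both metabelian and 3-step nilpotent. To stay self-contained we give a direct reduction. Like that of [LT], it counts errors modulo many small primes.

Take a quantified Boolean formula $Q_1y_1\cdots Q_ny_n\,\varphi$, where $\varphi$ is a conjunction of $d$ clauses, each a disjunction of literals "$y_i=b$". Deciding its truth is PSPACE-complete [SM].

Let $M$ be the product of the first $n+d$ primes, so $M>d2^n$. Let the permutations $s,e_0,e_1$ of Lemma 2, with $p=2$, act simultaneously on the sets $\mathbb Z_2\times\mathbb Z_q$ for all primes $q\mid M$. Then $e_0,e_1$ form a basis of a group $\mathbb Z_M^2$, and conjugation by the involution $s$ exchanges them. Take a copy $s_i,e_{i,0},e_{i,1}$ on separate points for each variable $y_i$. The total number of points is polynomial. Use the productions
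$$
\begin{aligned}
S&\to A_1\mid S\,e_{i,0} &&(1\le i\le n),\\
A_i&\to A_{i+1}\mid s_iA_{i+1}s_i &&\text{if } Q_i=\exists,\\
A_i&\to A_{i+1}\,s_iA_{i+1}s_i &&\text{if } Q_i=\forall,\\
A_{n+1}&\to C_1\cdots C_d,\\
C_j&\to e_{i,b} &&\text{if clause } j \text{ contains the literal } y_i=b,
\end{aligned}
$$
converted to Chomsky normal form in polynomial time.

Read a bare $A_{i+1}$ as setting $y_i=0$, and $s_iA_{i+1}s_i$ as setting $y_i=1$. A derivation tree from $A_1$ is then exactly a strategy for the existential player, together with a choice of one literal per clause in each of its at most $2^n$ plays.

After the enclosing conjugations, a chosen literal on $y_i$ contributes $e_{i,0}$ if it is true in its play, and $e_{i,1}$ if it is false. So the value of the derivation is $\prod_i e_{i,0}^{T_i}e_{i,1}^{F_i}$, where $T_i$ and $F_i$ count the true and false chosen literals on $y_i$.

The productions for $S$ can cancel the powers of the $e_{i,0}$ and nothing else, and $0\le F_i\le d2^n<M$. Hence $1\in L(S)$ if and only if some derivation chooses only true literals. That happens exactly when the formula is true. This completes the proof of Theorem 6. ∎
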